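\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def \C{\mathbb{C}}
\def \p{\mathfrak{p}}
\def \ord{{\rm ord}}

\begin{document}

\title[Densest zero modes of projection Hamiltonians]
{Densest zero modes of the generalized quantum Hall projection Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simon, Rezayi and Cooper asked for the densest symmetric polynomials that
vanish to order $p$ whenever $n$ variables coincide, and found them for
$n\le 3$ and for $p\le 4$. For every $p$ and every $n\ge 2\lceil p/2\rceil$, we
prove that the highest filling fraction is that of the Read--Rezayi state of
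level $n-\lceil p/2\rceil$. Outside one marginal family, all zero modes near
this filling are Read--Rezayi zero modes. We also prove that for every $n$ the
answer is eventually periodic in $p$, up to Jastrow factors.
\end{abstract}

\maketitle

\section{Introduction}

The description of quantum Hall states by vanishing conditions on polynomials
goes back to Laughlin \cite{La}, and was extended to clusters of particles by
Moore and Read \cite{MR} and by Read and Rezayi \cite{RR}. The bosonic
Read--Rezayi state of level $K$ is the densest symmetric polynomial that
vanishes when $K+1$ variables coincide. Polynomials with this property had
appeared in the work of Feigin and Stoyanovsky \cite{FS}, where they form the
graded dual of the principal subspace of the level $K$ vacuum
$A_1^{(1)}$-module. Higher orders of vanishing have been studied from several
points of view (cf.\ \cite{G}, \cite{SRCB}, \cite{WW}, \cite{JRS}). Simon,
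Rezayi and Cooper \cite{SRC} introduced the Hamiltonian $P_n^p$ that forbids
any $n$ bosons to have relative angular momentum below $p$ (their $g$ is our
$n-1$). They tabulated its densest zero-energy states in the rows $n\le 3$ and
the columns $p\le 4$, and posed the problem of completing the table. They also
found that for $n=3$, raising $p$ by $n(n-1)$ multiplies the densest state by
the square of the Vandermonde product, and they asked whether this is a general
phenomenon. We know of no published work that determines further rows or
columns.

In this paper we treat all rows and columns. In each column we determine all
but finitely many entries: for $n\ge 2\lceil p/2\rceil$ the highest filling
fraction is $K/2$, where $K=n-\lceil p/2\rceil$. Unless $p$ is odd and $n=p+1$,
the whole null space near this filling is that of the level $K$ Read--Rezayi
Hamiltonian. In each row we prove the periodicity in question for
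$p\ge n(n-1)^2$, which reduces the row to finitely many entries. We also
determine further infinite families of entries, and we find every inverse
filling fraction to within $4/n$. We do not complete the table, and we leave the
periodicity question open for $p<n(n-1)^2$.

The paper is arranged as follows. Section 2 sets up orders of vanishing, and
Section 3 recalls the cluster restrictions of \cite{FS}. In Section 4 we build
zero modes from weighted graphs. Section 5 contains the two main inequalities.
They are obtained by moving one cluster, or a union of clusters, past the
others and counting zeros. The theorems are stated and proved in Section 6
(see in particular Theorems \ref{columns} and \ref{rows}). Section 7 shows that
for odd $p\ge3$ the bound $n\ge 2\lceil p/2\rceil$ cannot be lowered.

\section{Symmetric polynomials and orders of vanishing}

In this section we fix notation and record two elementary facts. Let
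$\Lambda_N$ be the algebra of symmetric polynomials in $\C[z_1,\dots,z_N]$. The
{\it flux} $\phi(f)$ of a nonzero $f\in\Lambda_N$ is its degree in $z_1$. Set
$J=\prod_{i<j}(z_i-z_j)$.

For $A\subset\{1,\dots,N\}$, let $\p_A$ be the ideal generated by the $z_i-z_j$
with $i,j\in A$. For $f\ne0$, let $\ord_A f$ be the largest $s$ such that
$f\in\p_A^s$. This order is additive on products, and $\ord_A(z_i-z_j)$ is $1$
if $i,j\in A$ and $0$ otherwise. For symmetric $f$ we write
\[
S_j(f)=\ord_A f\qquad (|A|=j),
\]
so that $S_1(f)=0$. This sequence is the ``pattern of zeros'' of \cite{WW}.

\begin{defn}
For $N\ge n\ge 3$ and $p\ge1$, the space of zero modes is
\[
Z_N(n,p)=\{f\in\Lambda_N \mid f\in\p_A^p \ \mbox{ whenever } |A|=n\}.
\]
We denote by $\Phi_N(n,p)$ the least flux of a nonzero zero mode. The highest
filling fraction is
\[
\nu(n,p)=\limsup_{N\to\infty} N/\Phi_N(n,p).
\]
\end{defn}

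The elements of $Z_N(n,p)$ of flux at most $N_\phi$ are the bosonic zero-energy
states of $P_n^p$ on a sphere with $N_\phi$ flux quanta. The fermionic problem
is obtained by multiplying by $J$ (see \cite{SRC}).

\begin{lem}\label{derivative}
If $\partial^\alpha f\notin\p_B$ and $A\subset B$, then
$\ord_A f\le\sum_{i\in A}\alpha_i$. Conversely, if $f\neq0$, then
$\partial^\alpha f\notin\p_A$ for some multi-index $\alpha$ supported in $A$
with $|\alpha|=\ord_A f$.
\end{lem}

\begin{proof}
The derivative $\partial_i$ maps $\p_A^s$ into $\p_A^{s-1}$, and into $\p_A^s$
if $i\notin A$. Since $\p_A\subset\p_B$, the first assertion follows. The second
follows from Taylor's formula.
\end{proof}

The next count of zeros is of a kind used in \cite{SRC} and \cite{WW}.

\begin{lem}\label{one-more}
For $0\ne f\in\Lambda_N$ and $1\le j<N$ we have
\[
S_{j+1}(f)-S_j(f)\le \frac{j\,\phi(f)}{N-j}.
\]
\end{lem}

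\begin{proof}
Choose $\alpha$ supported in $\{1,\dots,j\}$, with $|\alpha|=S_j(f)$, such that
\[
F=(\partial^\alpha f)(t,\dots,t,z_{j+1},\dots,z_N)\ne0.
\]
By Lemma \ref{derivative}, $F$ is divisible by $(z_i-t)^{S_{j+1}(f)-S_j(f)}$ for
every $i>j$. Its degree in $t$ is at most $j\phi(f)$.
\end{proof}

\section{Cluster restrictions and Read--Rezayi states}

The results of this section are known (see \cite{FS}, \cite{RR} and
\cite{CGT}). We include the short proofs.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ be a partition of $N$. Divide
the variables into consecutive {\it clusters} of sizes
$\lambda_1,\dots,\lambda_\ell$. Let $f_\lambda(t_1,\dots,t_\ell)$ be the result
of setting the variables of the $i$-th cluster equal to $t_i$ for each $i$. The
{\it type} of a nonzero $f\in\Lambda_N$ is the lexicographically largest
$\lambda$ with $f_\lambda\ne0$.

\begin{lem}\label{cluster}
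Let $f$ have type $\lambda$, with $\ell$ parts. Let $F_i$ be obtained from $f$ by
specializing only the first $i$ clusters. Then $(z-t_i)^2$ divides $F_i$ for each
remaining variable $z$. Consequently $f_\lambda$ is divisible by
$\prod_{i<j}(t_i-t_j)^{2\lambda_j}$, and
\begin{equation}\label{length}
\phi(f)\ge 2(\ell-1).
\end{equation}
\end{lem}

\begin{proof}
Setting $z=t_i$ in $F_i$ gives, after reordering, the restriction of $f$ to a
lexicographically larger partition. Hence $F_i|_{z=t_i}=0$. By symmetry, the
derivative of this identity with respect to $t_i$ is
$(\lambda_i+1)\,\partial_zF_i|_{z=t_i}=0$. This proves the divisibility
statements. The degree of $f_\lambda$ in $t_\ell$ is therefore at least
$2\lambda_\ell(\ell-1)$, and it is at most $\lambda_\ell\phi(f)$.
\end{proof}

For $K\ge1$, let $W_N(K)\subset\Lambda_N$ consist of the polynomials that vanish
when $K+1$ variables coincide. A nonzero $f$ lies in $W_N(K)$ exactly when its
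type has $\lambda_1\le K$. Set
\begin{equation}
T_K(n)=2\sum_{i=0}^{n-1}\lfloor i/K\rfloor=Ku(u-1)+2ud
\qquad(n=uK+d,\ \ 0\le d\le K).
\end{equation}

\begin{prop}\label{RR}
We have $W_N(K)\subset Z_N(n,T_K(n))$ for $K<n\le N$. The least flux of a nonzero
element of $W_N(K)$ is $2\lceil N/K\rceil-2$. If $K$ divides $N$, the element of
this flux is unique up to a scalar; it is the Read--Rezayi state.
\end{prop}

\begin{proof}
A nonzero homogeneous element of $W_n(K)$ of type $\lambda$ has degree at least
$2\sum_j(j-1)\lambda_j$ by Lemma \ref{cluster}. This is at least $T_K(n)$, since
$\lambda_1\le K$. The space $W_n(K)$ is graded and translation invariant, so its
elements vanish to order at least $T_K(n)$ at every point of the diagonal. Now
expand $f\in W_N(K)$ in $z_{n+1},\dots,z_N$. The coefficients lie in $W_n(K)$,
and the inclusion follows.

If $0\neq f\in W_N(K)$, then $\ell\ge\lceil N/K\rceil$, and (\ref{length}) gives
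the lower bound on the flux. To attain it, divide the variables into $K$ classes
whose sizes differ by at most one, and symmetrize the product of their squared
Vandermonde products. The result is positive at distinct real points. Finally, if
$N=K\ell$ and $\phi(f)\le2\ell-2$, the type of $f$ must be $(K^\ell)$. Comparing
degrees, $f_{(K^\ell)}$ is a nonzero scalar multiple of
$\prod_{i<j}(t_i-t_j)^{2K}$. This gives uniqueness.
\end{proof}

\section{Weighted graphs and a construction of zero modes}

For real $\mu\ge0$ set
\[
\sigma_j(\mu)=\sum_{i=0}^{j-1}\lfloor \mu i\rfloor .
\]
For $r\ge1$, let $\mu_n(r)$ be the least $\mu$ with $\sigma_n(\mu)\ge r$. It is a
rational number with denominator less than $n$. Sums of this kind govern the
Tur\'an problem for integer-weighted graphs, solved asymptotically by F\"uredi
and K\"undgen \cite{FK}. The matrices below give extremal graphs for that
problem, written in complementary form. We double the weights so that
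symmetrization causes no cancellation.

\begin{prop}\label{construction}
Let $\mu>0$ be rational. There is a constant $C$ such that for every $N$ some
nonzero $f\in\Lambda_N$ satisfies $\phi(f)\le 2\mu N+C$ and
$S_j(f)\ge2\sigma_j(\mu)$ for all $j\le N$.
\end{prop}

\begin{proof}
We first find a symmetric matrix $M$ of nonnegative integers and a probability
vector $x$ such that every entry of $Mx$ equals $\mu$ and
\begin{equation}\label{weights}
\sum_{a<b}M_{c_ac_b}\ge\sigma_j(\mu)
\end{equation}
for every sequence of indices $c_1,\dots,c_j$. For $\mu=1$ take $M=(1)$. By the
Euclidean algorithm, every positive rational number is obtained from $1$ by the
operations $\mu\mapsto\mu+1$ and $\mu\mapsto\mu'=\mu/(1+\mu)$.

For the first operation, add $1$ to every entry of $M$. Both sides of
(\ref{weights}) increase by $\binom j2$. For the second, take $M\oplus(1)$ and the
vector $(x,\mu)/(1+\mu)$. The left side of (\ref{weights}) is then at least
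$\sigma_{j_1}(\mu)+\sigma_{j_2}(1)$ for some $j_1+j_2=j$. For an integer
$c\ge0$, the sequence $(\lfloor\mu i\rfloor)_{i\ge0}$ has exactly
$\lceil c/\mu\rceil$ terms less than $c$, and
$\lceil c/\mu\rceil+c=\lceil c/\mu'\rceil$. Thus merging this sequence with
$0,1,2,\dots$ gives $(\lfloor\mu'i\rfloor)_{i\ge0}$. It follows that
$\sigma_{j_1}(\mu)+\sigma_{j_2}(1)\ge\sigma_j(\mu')$.

Now assign an index $c_a$ to each variable $z_a$, using each index $c$ a total of
$x_cN+O(1)$ times. Let $f$ be the symmetrization of
$\prod_{a<b}(z_a-z_b)^{2M_{c_ac_b}}$. It is positive at distinct real points, and
every summand satisfies the required bounds.
\end{proof}

\section{Certain inequalities}

We first bound the flux of a zero mode that has a cluster larger than those of
the competing Read--Rezayi state.

\begin{prop}\label{large}
Let $d=\lceil p/2\rceil$ and $K=n-d$, and assume that $K\ge d$. There is
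$\varepsilon\ge0$, depending only on $n$ and $p$, such that
\[
\phi(f)\ge\Bigl(\frac2K+\varepsilon\Bigr)(N-n)
\qquad\mbox{for all}\quad f\in Z_N(n,p)\setminus W_N(K).
\]
We may take $\varepsilon>0$ unless $p$ is odd and $K=d$.
\end{prop}

\begin{proof}
Let $f$ have type $\lambda$, with $\ell$ parts. Then $K<\lambda_1<n$. Write
\[
a=\lambda_1=K+e,\qquad b=n-a=d-e,\qquad p=2d-1+\eta,
\]
where $1\le e\le d-1$ and $\eta\in\{0,1\}$. Note that $1\le b<a$ and $p>2b$.

Expand $f(t,\dots,t,z_{a+1},\dots,z_N)$ in monomials
$\prod_{i>a}(z_i-t)^{k_i}$, with coefficients in $\C[t]$. In every monomial that
occurs, each $k_i$ is at least $2$ by Lemma \ref{cluster}. Any $b$ of the $k_i$
have sum at least $p$, because $f\in Z_N(n,p)$. In particular, the largest of any
$b$ of them is at least $3$. So any $j$ of them have sum at least
\[
c(j)=\begin{cases}2j&\mbox{if } j<b,\\ p+3(j-b)&\mbox{if } j\ge b.\end{cases}
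\]
Hence $(t_i-t_1)^{c(\lambda_i)}$ divides $f_\lambda$ for each $i\ge2$. Comparing
degrees in $t_1$, we get
\begin{equation}\label{largest}
a\,\phi(f)\ge\sum_{i\ge2}c(\lambda_i).
\end{equation}

Set
\[
\gamma=3+\frac{p-2b-1}{a-b+1}\ge3,\qquad \beta=(\gamma-2)(b-1)\ge0.
\]
The function $\gamma j-\beta$ agrees with $c(j)$ at $j=b-1$ and at $j=a$. Its
slope is at least that of either piece of $c$. Therefore
$c(j)\ge\gamma j-\beta$ for $0\le j\le a$. By (\ref{largest}) and (\ref{length}),
\[
a\,\phi(f)\ge\gamma(N-a)-\beta(\ell-1)\ge\gamma(N-a)-\tfrac12\beta\,\phi(f),
\]
and so
\begin{equation}\label{slope}
\phi(f)\ge\frac{2\gamma}{2a+\beta}\,(N-n).
\end{equation}

The difference between the coefficient in (\ref{slope}) and $2/K$ has the sign of
$\delta=\gamma K-2a-\beta$. Put $y=K-b+1=K-d+e+1\ge e+1$. Then
\[
\delta=(\gamma-2)y-2e,\qquad a-b+1=y+e,\qquad p-2b-1=2e-2+\eta.
\]
It follows that
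\[
(y+e)\delta=y(y+e-2+\eta)-2e^2\ge(e+1)(2e-1+\eta)-2e^2=e-1+\eta(e+1).
\]
Thus $\delta\ge0$, and equality forces $K=d$ and $\eta=0$. Since $e$ takes only
finitely many values, the proposition follows.
\end{proof}

For larger orders of vanishing we need to bring several clusters together.

\begin{prop}\label{merge}
Let $K\ge1$, $u\ge2$ and $N\ge uK$. If $0\ne f\in\Lambda_N$ and
$K\phi(f)\le2(N-uK)$, then
\[
S_{uK}(f)<Ku(u-1).
\]
\end{prop}

\begin{proof}
Write $w=uK$, and let $f$ have type $\lambda$, with $\ell$ parts. By
(\ref{length}),
\begin{equation}\label{few}
K(\ell-1)\le N-w.
\end{equation}
Thus $K\ell<N$ and $\lambda_1>K$. If $\lambda_1\ge w$ then $S_w(f)=0$, so we assume
that $\lambda_1<w$.

Consider the convex function
\[
h(x)=\max_{0\le v\le u}\bigl((2v-1)x-Kv^2\bigr),
\]
where $v$ runs over integers. Passing from $v$ to $v+1$ adds $2x-(2v+1)K$ to the
expression being maximized. Hence $h(w)=Ku(u-1)$, and
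\begin{equation}\label{last-piece}
h(x)=h(w)+(2u-1)(x-w)\qquad\mbox{if}\quad 2x\ge(2u-1)K.
\end{equation}
The substitution $v\mapsto u-v$ gives
\begin{equation}\label{reflection}
h(w-r)=h(w)-(2u-2)r+h(r).
\end{equation}
Also $h(0)=0$ and $h(\lambda_1)\ge\lambda_1-K>0$. By convexity,
\begin{equation}\label{strict}
h(r)<h(\lambda_1)\qquad\mbox{for}\quad 0\le r<\lambda_1.
\end{equation}

By a {\it merger} we mean a set $I\subset\{1,\dots,\ell\}$, together with
integers $c_i\ge0$ for $i\in I$, such that
\[
F_I=\Bigl(\prod_{i\in I}\partial_{t_i}^{c_i}\,f_\lambda\Bigr)
\Big|_{t_i=t\ (i\in I)}\ne0.
\]
Its size is $x=\sum_{i\in I}\lambda_i$ and its cost is $s=\sum_{i\in I}c_i$. Call
it {\it good} if $s\le h(x)-h(\lambda_1)$. The merger $I=\{1\}$, $c_1=0$ is good.

We claim that a good merger with $2x\le(2u-1)K$ extends to a good merger with one
more cluster. Since $x<w$, there are $k\ge1$ clusters outside $I$. For
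$i\notin I$, let $c_i$ be the exponent of $t_i-t$ in $F_I$. Adjoining any one such
$i$ gives a merger, and
\begin{equation}\label{budget}
\sum_{i\notin I}c_i\le\deg_tF_I\le x\phi(f)\le\frac{2x(N-x)}K.
\end{equation}
Let $v\ge0$ be the least integer with $2x\le(2v+1)K$. Then $v\le u-1$, and the
maximum defining $h(x)$ is attained at $v$. Using the index $v+1$ at
$x+\lambda_i$, we get
\[
h(x+\lambda_i)-h(x)\ge2x+(2v+1)(\lambda_i-K).
\]
By (\ref{few}) we have $N-x-Kk\ge0$. Therefore
\[
\sum_{i\notin I}\bigl(h(x+\lambda_i)-h(x)\bigr)
\ge2xk+(2v+1)(N-x-Kk)\ge\frac{2x(N-x)}K.
\]
Comparing with (\ref{budget}), we find $i\notin I$ with
$c_i\le h(x+\lambda_i)-h(x)$. This proves the claim.

Starting from $I=\{1\}$, extend until the size $x'$ first satisfies
$2x'>(2u-1)K$. By (\ref{last-piece}), the cost $s'$ of this merger satisfies
\begin{equation}\label{cost}
s'<h(w)+(2u-1)(x'-w).
\end{equation}
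Let $B$ be the union of its clusters. By the chain rule, there is a multi-index
$\alpha$ supported in $B$, with sum $c_i$ on the $i$-th cluster, such that
$\partial^\alpha f\notin\p_B$.

Suppose first that $x'\le w$. Lemma \ref{derivative} gives $S_{x'}(f)\le s'$. For
$j<w$, Lemma \ref{one-more} gives $S_{j+1}(f)-S_j(f)\le2j/K<2u$. Hence
$S_w(f)\le s'+(2u-1)(w-x')<h(w)$.

Suppose now that $x'>w$. Since $\lambda_1<w$, at least one extension was made. Let
$x<w$ and $s$ be the size and cost before the last one, and put $r=w-x$, so that
$r<\lambda_1$. Form $A\subset B$, with $|A|=w$, by keeping from the last cluster
only $r$ variables with the smallest values of $\alpha$. If every discarded value
is at least $2u-1$, then Lemma \ref{derivative} and (\ref{cost}) give
\[
S_w(f)\le s'-(2u-1)(x'-w)<h(w).
\]
Otherwise the $r$ retained values are all at most $2u-2$. Then (\ref{reflection})
and (\ref{strict}) give
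\[
S_w(f)\le s+(2u-2)r\le h(w)+h(r)-h(\lambda_1)<h(w).\qedhere
\]
\end{proof}

\section{Main results}

\begin{theorem}\label{columns}
Let $n\ge2\lceil p/2\rceil$ and $K=n-\lceil p/2\rceil$. Then
\begin{equation}\label{flux}
\frac2K(N-n)\le\Phi_N(n,p)\le2\lceil N/K\rceil-2,
\end{equation}
and so $\nu(n,p)=K/2$. Unless $p$ is odd and $n=p+1$, there is $\varepsilon>0$,
independent of $N$, such that $Z_N(n,p)$ and $W_N(K)$ have the same elements of
flux less than $(2/K+\varepsilon)(N-n)$.
\end{theorem}

\begin{proof}
Here $T_K(n)=2\lceil p/2\rceil\ge p$, so $W_N(K)\subset Z_N(n,p)$ by Proposition
\ref{RR}. The same proposition gives the least flux in $W_N(K)$, which is at least
$2(N-n)/K$. Proposition \ref{large} bounds the flux of every other zero mode.
\end{proof}

\begin{cor}
Suppose that $p$ is even and $n\ge p$, or that $p$ is odd and $n\ge p+2$. For all
large $N$ divisible by $K=n-\lceil p/2\rceil$, the level $K$ Read--Rezayi state is
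the unique zero mode of least flux, up to a scalar. For any fixed number of
additional flux quanta and all large $N$, the zero modes are exactly the elements
of $W_N(K)$, that is, the Read--Rezayi quasihole states.
\end{cor}

The Read--Rezayi fillings also occur for larger values of $p$.

\begin{theorem}\label{plateau}
Let $n=uK+d$, where $u\ge2$, $0\le d<K$ and $d\le K/2+1$. Suppose that
$p=T_K(n)$, or that $d\ge1$ and $p=T_K(n)-1$. Then {\rm (\ref{flux})} holds, and so
$\nu(n,p)=K/2$.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{RR}. Suppose that
$0\neq f\in\Lambda_N$ and $K\phi(f)\le2(N-n)$. By Proposition \ref{merge},
$S_{uK}(f)\le Ku(u-1)-1$. For $uK\le j<n$, Lemma \ref{one-more} gives
\[
S_{j+1}(f)-S_j(f)<2j/K\le2u+1.
\]
So each of these $d$ differences is at most $2u$, and the first is at most $2u-1$.
Thus $S_n(f)\le T_K(n)-1$ if $d=0$, and $S_n(f)\le T_K(n)-2$ if $d\ge1$. In both
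cases $f\notin Z_N(n,p)$.
\end{proof}

\begin{remark}
{\rm For $K\le4$ the condition $d\le K/2+1$ is automatic. So, by Theorems
\ref{columns} and \ref{plateau}, the Moore--Read state and the Read--Rezayi states
of levels $3$ and $4$ attain the highest filling fraction at $p=T_K(n)$ in every
row $n>K$.}
\end{remark}

For arbitrary $n$ and $p$ we have the following bounds.

\begin{theorem}\label{bounds}
We have
\[
\mu_n(p)\le\nu(n,p)^{-1}\le2\mu_n(\lceil p/2\rceil).
\]
In particular, $0\le\nu(n,p)^{-1}-p/\binom n2\le4/n$. If $m>0$ is even and
$m\binom n2-n+2\le p\le m\binom n2$, then $\nu(n,p)=1/m$.
\end{theorem}

\begin{proof}
Let $0\ne f\in Z_N(n,p)$, and put $\mu=\phi(f)/(N-n+1)$. By Lemma \ref{one-more},
\begin{equation}\label{steps}
S_{j+1}(f)-S_j(f)\le\lfloor\mu j\rfloor\qquad(1\le j<n).
\end{equation}
Summing gives $p\le\sigma_n(\mu)$, and the lower bound follows. The upper bound
follows from Proposition \ref{construction}. The second assertion follows from
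\[
\mu\binom n2-(n-1)\le\sigma_n(\mu)\le\mu\binom n2 .
\]
For the third, $J^m$ is a zero mode, while
$\sigma_n(\mu)\le m\binom n2-(n-1)<p$ for every $\mu<m$.
\end{proof}

We now turn to the periodicity question of \cite{SRC}.

\begin{theorem}\label{rows}
Let $p\ge n(n-1)^2$ and $p'=p-n(n-1)$. There is $\varepsilon>0$ such that, for all
large $N$, the spaces $Z_N(n,p)$ and $J^2Z_N(n,p')$ have the same elements of flux
at most $\Phi_N(n,p)+\varepsilon N$. In particular, for large $N$ the zero modes of
least flux for $P_n^p$ are those for $P_n^{p'}$ multiplied by $J^2$, and
\[
\Phi_N(n,p)=\Phi_N(n,p')+2(N-1),\qquad \nu(n,p)^{-1}=\nu(n,p')^{-1}+2.
\]
\end{theorem}

\begin{proof}
Since $S_n(J^2)=n(n-1)$, the elements of $Z_N(n,p)$ divisible by $J^2$ form the
space $J^2Z_N(n,p')$. Let $f\in Z_N(n,p)$ not be divisible by $J^2$. A symmetric
polynomial vanishes to even order along $z_1=z_2$, so $S_2(f)=0$. Let $\mu_0$ be
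the least real number with $\sum_{j=2}^{n-1}\lfloor\mu_0j\rfloor\ge p$. Summing
(\ref{steps}) over $j\ge2$ gives
\begin{equation}\label{pair}
\phi(f)\ge\mu_0(N-n+1).
\end{equation}

We have $\mu_0\ge p/\binom n2\ge2(n-1)$. Choose a positive rational $\mu_1<\mu_0$
so close to $\mu_0$ that
\[
2\lfloor\mu_1j/2\rfloor=2\lceil\mu_0j/2\rceil-2\ge\lfloor\mu_0j\rfloor-2
\qquad(1\le j<n).
\]
Then
\[
2\sigma_n(\mu_1/2)\ge p+\lfloor\mu_0\rfloor-2(n-1)\ge p.
\]
By Proposition \ref{construction}, $\Phi_N(n,p)\le\mu_1N+C$ for a constant $C$. In
view of (\ref{pair}), any positive $\varepsilon<\mu_0-\mu_1$ has the required
property.
\end{proof}

\section{Sharpness of the range for odd $p$}

In this section we show that the formula for $\nu(n,p)$ in Theorem \ref{columns}
fails at $n=2\lceil p/2\rceil-1$ for every odd $p\ge3$. For $p=3$ this is shown by
the Gaffnian state of \cite{SRCB}. We combine that state with Laughlin states.

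\begin{prop}
If $n=p=2d-1$ with $d\ge2$, then $\nu(n,p)\ge\frac{d-1}2+\frac16$.
\end{prop}

\begin{proof}
The Gaffnian on $2k$ variables is the symmetrization of
\[
\Gamma=\prod_{1\le i<j\le k}(x_i-x_j)^2(y_i-y_j)^2\prod_{i\ne j}(x_i-y_j).
\]
It is nonzero, because its restriction to $k$ pairs is a nonzero multiple of
$\prod_{i<j}(t_i-t_j)^6$. Take $k=2r+1$. Multiply $\Gamma$ by the squared
Vandermonde products of $d-2$ further groups of $3r+1$ variables each, and
symmetrize. The result $f$ is nonzero, since $\bigoplus_N\Lambda_N$ with the
symmetrized product is the symmetric algebra of $\C[z]$, a domain. It has
$N=(3d-2)r+d$ variables and flux at most $6r$.

Consider a set $A$ of $n$ variables in the unsymmetrized product. If $A$ contains
$a$ of the $x_i$ and $b$ of the $y_i$, then
\[
\ord_A\Gamma\ge a(a-1)+b(b-1)+ab-\min(a,b)\ge2(a+b)-4,
\]
and the last inequality is strict if $a+b\ge3$. A further group that meets $A$ in
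$j$ variables contributes $j(j-1)\ge2j-2$, strictly if $j\ge3$. Counting the
variables of $\Gamma$ as one group, there are $d-1$ groups, so one of them meets
$A$ in at least three variables. The total order is therefore at least
$2n-2d+1=p$. Thus $f\in Z_N(n,p)$, and we let $r\to\infty$.
\end{proof}

\end{document}
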